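\documentclass[11pt]{article}

\usepackage{fullpage, parskip}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}

\title{How Much Does Nesting Cost? A Short Proof of the\\ Reassignment Theorem for Fair Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When facilities open in $l$ stages, it is desirable that each stage only subdivide the service regions of the stage before. The reassignment theorem of Gupta, Moondra and Singh, on which their structured portfolios for fair facility location rest, bounds the resulting increase in each client's distance. Three different algorithms give a factor of $O(e^{3\sqrt{l}})$ in general metrics, $O(l)$ on lines, and $O(l)$ on trees with additional facilities. We give one rule, with a one-paragraph cost analysis, that achieves a factor of $6l$ in every metric with no additional facilities. This proves all three parts at once and improves the first. Separately, we show that the linear dependence on $l$ is optimal, even on a line.
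\end{abstract}

\section{Introduction}\label{sec: introduction}

Clinics, schools and pharmacies are rarely built all at once. They open as money becomes available, and each round of openings changes who is served where. Sending every client to the nearest open facility keeps trips short, but may redraw the service regions in every round. Administration is easier if the regions are \emph{nested}, so that a region can be split but its parts never join other regions. Some clients must then travel past their nearest facility, and fairness asks that none of them travel much too far.

Gupta, Moondra and Singh \cite{GMS23} formalized this problem in their study of \emph{portfolios}, which are short lists of solutions that include a good one for every fairness objective in a class, such as the $L_p$ norms. Their bounds on the size of unstructured portfolios have short direct proofs, which we do not try to simplify. Most of their technical work goes into one theorem \cite[Theorem 4]{GMS23}, from which they derive their results on nested portfolios. That theorem is our subject. It addresses the following question:
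\begin{center}
{\it Given a chain of $l$ facility sets, by what factor must a client's distance grow\\ if the service regions are to be nested?}
\end{center}

\subsection{Reassignments}

Let $F_1 \subseteq \ldots \subseteq F_l$ be facility sets in a metric space. An \emph{$\alpha$-reassignment} is a nested sequence of assignments that, at each stage $t$, sends each client to a facility of $F_t$ at most $\alpha$ times as far away as the nearest one. The proof in \cite{GMS23} treats three cases. For general metrics it discounts distances by stage and solves a two-parameter recurrence. For lines it builds and repairs a tree of intervals. For trees it opens extra facilities and recurses on a decomposition into paths. Together these take thirteen lemmas and claims. We replace all of them by a single argument, which uses only the triangle inequality.

\begin{result}[Reassignments in Every Metric, Theorem \ref{thm: reassignment}]
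For any chain of $l$ facility sets in any finite metric space, Algorithm \textsc{RoundedBall} finds a $6l$-reassignment in polynomial time.
\end{result}

The rule is as follows. Each point takes its distance to the facilities older than itself, rounds it up to a power of $2l$, and links to the \emph{oldest} facility within that radius. A client follows links until it reaches an open facility. The rule works because the permitted radii are so far apart that all the links below any one radius add up to at most half of it.

The simplification loses nothing in the order of the bound:

\begin{result}[Lower Bound, Theorem \ref{thm: lower-bound}]
For each $l \ge 16$, some chain of $l$ facility sets on a line has no $(l/16)$-reassignment.
\end{result}

The conclusion of \cite{GMS23} asks whether its bound for general metrics can be improved, and whether $o(l)$ is possible on lines. The answers are therefore yes and no, respectively.

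\subsection{Structured Portfolios}

A sequence of solutions with growing facility sets and nested assignments is called a \emph{refinement}. With Result 1 in place of the original theorem, the reductions of \cite{GMS23} give their Theorems 5 and 6 with logarithmic ratios in all metrics (see Table \ref{tab: summary}).

\begin{result}[Refinements, Theorems \ref{thm: facility-location} and \ref{thm: clustering}]
With $n$ clients and $r$ client groups, fair facility location has an $O(\log r)$-approximate refinement for the $L_p$ norms. Fair $k$-clustering has an $(O(1), O(\log n))$-approximate portfolio of $O(\log n \cdot \log r)$ refinements.
\end{result}

\begin{table}[t]
\centering
\caption{Approximation factors. The proofs in \cite{GMS23} for lines and trees give the constant $2$ where ours gives $6$. Its result for trees may double the number of facilities. The clustering results open $O(k)$ facilities for budget $k$.}
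\label{tab: summary}
\small
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Metric & \cite{GMS23} & With \textsc{RoundedBall} \\ \hline\hline
Reassignment & arbitrary & $O(e^{3\sqrt{l}})$ & $6l$ \\
 & line, tree & $O(l)$ & $6l$ \\ \hline
Facility location refinement & arbitrary & $\poly(e^{\sqrt{\log r}})$ & $O(\log r)$ \\ \hline
Clustering refinement & arbitrary & $\poly(e^{\sqrt{\log n}})$ & $O(\log n)$ \\
 & line, tree & $O(\log n)$ & $O(\log n)$ \\ \hline
\end{tabular}
\end{table}

\paragraph{Outline.} Section \ref{sec: related-work} discusses earlier work and Section \ref{sec: preliminaries} fixes notation. Section \ref{sec: refinements} states the main theorem and derives Result 3. Section \ref{sec: algorithm} contains the entire proof of the main theorem, and can be read directly after Definition \ref{def: reassignment}. Section \ref{sec: conclusion} lists open questions. The appendices contain a standard rounding lemma, the lower bound, and a remark on clustering. The proof of the main theorem uses none of them.

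\section{Related Work}\label{sec: related-work}

The definitions below and the reductions in Section \ref{sec: refinements} are due to \cite{GMS23}. Grouping norms by the order of magnitude of their optimal values is the method of that paper, which adapts one of Goel and Meyerson \cite{GM06}; see also Golovin et al.\ \cite{GGKT08} for $L_p$ norms. A later article of Gupta, Moondra and Singh \cite{GMS25} develops portfolios for general multiobjective problems and for subsidized facility location. We know of no earlier proof of the reassignment theorem besides the original one.

Nested solutions are well studied in hierarchical clustering. Dasgupta and Long \cite{DL05} obtain constant factors for $k$-center, Plaxton \cite{Plaxton06} does so for $k$-median, and Lin et al.\ \cite{LNRW10} give a general framework. Arutyunova and R\"oglin \cite{AR25} determine the best possible factor for $k$-center. These results bound one aggregate cost per stage, whereas a reassignment must bound the distance of every client, for facility sets given in advance. For a single norm, the aggregate approach gives a constant factor in the clustering problem studied here, as we note in Appendix \ref{app: constant}.

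The ingredients of our rule have precedents. Linking each point to an older parent and assigning it to its first open ancestor appears in \cite{DL05}, as does rounding distances to a geometric sequence. Algorithm \textsc{DiscountedLookahead} of \cite{GMS23}, the closest predecessor of ours, can also be read as choosing a parent for each point. It takes the older facility that minimizes distance times $\gamma^t$, where $t$ is the stage of the facility and $\gamma = 1 + 1/\sqrt{l}$. Choosing the first point of a ball in a priority order is familiar from least-element lists \cite{Cohen97} and from metric decompositions \cite{CKR05, FRT04}, where the order is random. Our contribution is to make this choice in a ball whose radius is rounded to a power of $2l$, and to observe that it then works for every order of opening.

\section{Preliminaries}\label{sec: preliminaries}

Let $(X, d)$ be a metric space on $n$ points, each of which is a client and a possible facility.\footnote{Clients at distance zero from one another can be merged, and represented by a member that opens first.} We write $d(j, F) = \min_{f \in F} d(j, f)$ and $B(x, \rho) = \{y \in X: d(x, y) \le \rho\}$. A \emph{solution} is a set $F \subseteq X$ with an assignment $\Pi: X \to F$.

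\begin{definition}[Refinements and $\alpha$-Reassignments]\label{def: reassignment}
Solutions $(F_1, \Pi_1), \ldots, (F_l, \Pi_l)$ form a \emph{refinement} if $F_1 \subseteq \ldots \subseteq F_l$ and, for all $t \ge 2$ and $j, j' \in X$,
\begin{equation}\label{eqn: assignment-condition}
\Pi_t(j) = \Pi_t(j') \quad \Longrightarrow \quad \Pi_{t-1}(j) = \Pi_{t-1}(j').
\end{equation}
The assignments are an \emph{$\alpha$-reassignment} for $F_1, \ldots, F_l$ if also, for all $t \in [l]$ and $j \in X$,
\begin{equation}\label{eqn: cost-bound}
d(j, \Pi_t(j)) \le \alpha \cdot d(j, F_t).
\end{equation}
\end{definition}

The rest of this section is needed only for the applications. Client $j$ belongs to group $s \in [r]$ with weight $\mu_{j,s} \ge 0$. For a monotone norm $g$ on $\R^r$, let $g(\Pi)$ be the norm of the vector with coordinates $\sum_j \mu_{j,s}\, d(j, \Pi(j))$. Let $g(F)$ be this value when each client uses its nearest facility in $F$. Thus (\ref{eqn: cost-bound}) implies $g(\Pi_t) \le \alpha\, g(F_t)$.

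\begin{definition}[Fair Facility Location and Fair $k$-Clustering]
Given opening costs $c: X \to \R_{\ge 0}$, the problem FFL$_g$ is to minimize $c(F) + g(\Pi)$, where $c(F) = \sum_{f \in F} c(f)$. The problem FC$^{(k)}_g$ is to minimize $g(\Pi)$ subject to $|F| \le k$. A solution is \emph{$(\beta, \alpha)$-approximate} for FC$^{(k)}_g$ if $|F| \le \beta k$ and $g(\Pi)$ is at most $\alpha$ times the optimum.
\end{definition}

\begin{definition}[Monotonically Interpolating Class]
A class $\mathbf{C} = \{g_\lambda: \lambda \in [a, b]\}$ of monotone norms on $\R^r$ is \emph{monotonically interpolating} if $g_\lambda(x)$ is non-increasing in $\lambda$ for every $x$, with $g_a = \|\cdot\|_1$ and $g_b = \|\cdot\|_\infty$.
\end{definition}

\textbf{A fixed norm.} Let $Z_g$ be the value of the convex relaxation
\begin{equation}\label{eqn: relaxation}
\min \ \sum_f c(f) y_f + g\Big(\big(\textstyle\sum_j \mu_{j,s} z_j\big)_{s \in [r]}\Big)
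\quad \text{s.t.} \quad
z_j = \sum_f x_{fj}\, d(f, j), \quad \sum_f x_{fj} = 1, \quad 0 \le x_{fj} \le y_f.
\end{equation}
Let $Z^{(k)}_g$ be the value when the opening cost is dropped and the constraint $\sum_f y_f \le k$ is added. These are lower bounds on the optima of FFL$_g$ and FC$^{(k)}_g$. The filtering method of \cite{LV92, STA97} gives the next lemma, as observed in \cite{GMS23}. Appendix \ref{app: rounding} has the proof.

\begin{lemma}\label{lem: rounding}
In polynomial time one can find a non-empty set $G$ with $c(G) + g(G) \le 4Z_g$. For any $k \ge 1$, one can also find a non-empty set $G$ with $|G| \le 4k$ and $g(G) \le 4Z^{(k)}_g$.
\end{lemma}

\textbf{A class of norms.} For a monotonically interpolating class, write $Z_\lambda$ for $Z_{g_\lambda}$. This is non-increasing in $\lambda$, and $Z_a \le rZ_b$ because $\|\cdot\|_1 \le r\|\cdot\|_\infty$. Hence $[a, b]$ splits into at most $\log_2 r + 2$ intervals according to the value of $\lceil \log_2 Z_\lambda \rceil$. We call these intervals \emph{bands}. If $Z_b = 0$, then $Z_\lambda$ vanishes identically and there is one band. The same applies to $Z^{(k)}_\lambda$ for each $k$.

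Like \cite{GMS23}, we treat the relaxations as exactly solvable, and assume that one can find the first $\lambda$ at which the value falls to a given threshold. This gives the first point of each band. Bisection suffices when $\lambda$ has polynomially many bits. For $L_p$ norms no search is needed, since restricting $1/p$ to multiples of $1/\lceil \log_2 2r \rceil$ changes each norm by a factor of at most $2$.

\section{Refinements}\label{sec: refinements}

We now state the main theorem. Its proof is in Section \ref{sec: algorithm}.

\begin{theorem}\label{thm: reassignment}
Let $(X, d)$ be any finite metric space and let $\emptyset \ne F_1 \subseteq \ldots \subseteq F_l \subseteq X$. Algorithm \textsc{RoundedBall} computes a $6l$-reassignment for $F_1, \ldots, F_l$ in polynomial time.
\end{theorem}

This contains all three parts of \cite[Theorem 4]{GMS23}. The first asks for $\alpha = O(e^{3\sqrt{l}})$ in any metric, and the second for $\alpha = O(l)$ on a line. The third asks for $\alpha = O(l)$ on a tree, for some chain of sets $F_t' \supseteq F_t$ with $|F_t'| \le 2|F_t|$, and we may take $F_t' = F_t$. The two applications follow.

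\subsection{Refinements for Facility Location}

\begin{theorem}\label{thm: facility-location}
Given a monotonically interpolating class $\mathbf{C}$ on $\R^r$, $r \ge 2$, one can find in polynomial time a refinement that contains an $O(\log r)$-approximate solution to FFL$_g$ for every $g \in \mathbf{C}$.
\end{theorem}

\begin{proof}
If $Z_a = 0$, the solution of Lemma \ref{lem: rounding} for $g_a$ has cost zero for every norm. Otherwise, let $e_1 < \ldots < e_l$ be the values of $\lceil \log_2 Z_\lambda \rceil$, so that $l \le \log_2 r + 2$. Let $\lambda_t$ be the first point of the band with value $e_t$, and let $G_t$ be given by Lemma \ref{lem: rounding} for $g_{\lambda_t}$. Apply Theorem \ref{thm: reassignment} to the sets $F_t = G_1 \cup \ldots \cup G_t$. For $\lambda$ in the band of $\lambda_t$,
\[
c(F_t) + g_\lambda(\Pi_t) \le \sum_{i \le t} c(G_i) + 6l \cdot g_{\lambda_t}(G_t) \le (8 + 24l)\, 2^{e_t} \le (16 + 48l)\, Z_\lambda. \qedhere
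\]
\end{proof}

\subsection{Refinements for $k$-Clustering}

Fix budgets $1 \le k_1 < \ldots < k_l \le n$, with $n, r \ge 2$. A refinement is \emph{$(\beta, \alpha)$-approximate for $g$} if its $t$th solution is $(\beta, \alpha)$-approximate for FC$^{(k_t)}_g$ for each $t \in [l]$.

\begin{theorem}\label{thm: clustering}
Given a monotonically interpolating class $\mathbf{C}$ on $\R^r$, one can find in polynomial time
\begin{enumerate}
\item for any given $g \in \mathbf{C}$, a refinement that is $(16, O(\log n))$-approximate for $g$;
\item a set of $O(\log n \cdot \log r)$ refinements that contains such a refinement for every $g \in \mathbf{C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h = \lceil \log_2 n \rceil$. For $i \in [h]$, let $G_i$ be given by Lemma \ref{lem: rounding} for $g$ and budget $2^i$. Apply Theorem \ref{thm: reassignment} to the $h$ sets $F_i = G_1 \cup \ldots \cup G_i$. Then $|F_i| \le 8 \cdot 2^i$ and $g(\Pi_i) \le 24h \cdot Z^{(2^i)}_g$. At time $t$, use $(F_i, \Pi_i)$ for the least $i \ge 1$ with $2^i \ge k_t$. Skipping or repeating solutions preserves (\ref{eqn: assignment-condition}), and $k_t \le 2^i \le 2k_t$, so this refinement is $(16, 24h)$-approximate.

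For the second part, mark the first point of every band of each of the $h$ functions $\lambda \mapsto Z^{(2^i)}_\lambda$, and build the refinement above at each of these $O(h \log r)$ points. Given $\lambda$, use the last marked point $\lambda' \le \lambda$. For every $i$ it lies in the same band as $\lambda$, and so
\[
g_\lambda(\Pi_i) \le g_{\lambda'}(\Pi_i) \le 24h \cdot Z^{(2^i)}_{\lambda'} \le 48h \cdot Z^{(2^i)}_{\lambda}. \qedhere
\]
\end{proof}

\section{\textsc{RoundedBall} Algorithm}\label{sec: algorithm}

\subsection{Algorithm Idea}

Set $F_{l+1} = X$, and define the \emph{level} of a point $x$ to be the least $t$ with $x \in F_t$. If each point outside $F_1$ picks a parent of lower level, then sending each client to its first ancestor in $F_t$ gives nested assignments. The only question is which parent to pick.

The nearest point of lower level is a poor choice. Each step can then double the distance to $F_t$, for a total loss exponential in $l$ \cite{GMS23}. Algorithm \ref{alg: rounded-ball} looks somewhat farther and takes the lowest level that it sees. Its search radii are spaced so widely that, on the way to $F_t$, each step is either negligible or the last one.

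\begin{algorithm}[ht]
\caption{\textsc{RoundedBall}$(F_1, \ldots, F_l)$}\label{alg: rounded-ball}
\DontPrintSemicolon
\For{each $x \in X \setminus F_1$}{
let $\rho(x)$ be the least number of the form $(2l)^i$, $i \in \Z$, such that $B(x, \rho(x))$ contains a point of lower level than $x$\;
let the parent $p(x)$ be any point of minimum level in $B(x, \rho(x))$\;
}
for $j \in X$ and $t \in [l]$, let $\Pi_t(j)$ be the first point of the path $j, p(j), p(p(j)), \ldots$ that lies in $F_t$\;
\Return{$\Pi_1, \ldots, \Pi_l$}
\end{algorithm}

\subsection{Algorithm Analysis}

\begin{proof}[Proof of Theorem \ref{thm: reassignment}]
Finding a parent takes two scans of $X$ and one rounding. Levels strictly decrease along each path, so it reaches $F_1$ within $l$ steps. The assignments are therefore well defined and are computed in polynomial time. If $\Pi_t(j) = \Pi_t(j')$, then the paths from $j$ and $j'$ avoid $F_{t-1} \subseteq F_t$ before this common point and coincide from it onward. This gives (\ref{eqn: assignment-condition}).

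For (\ref{eqn: cost-bound}), we may assume that $j \notin F_t$, since otherwise $\Pi_t(j) = j$. Let $D = d(j, F_t)$, and let $R$ be the integer power of $2l$ with $2D \le R < 4lD$. Follow the path from $j$ to the first point $x$ such that $x \in F_t$ or $\rho(x) \ge R$. This takes at most $l$ steps, each of length at most $R/(2l)$, so
\[
d(j, x) \le R/2.
\]
If $x \in F_t$, then $\Pi_t(j) = x$. Otherwise, $d(x, F_t) \le R/2 + D \le R$, so $B(x, R)$ contains a point of $F_t$, which has lower level than $x$. Hence $\rho(x) = R$, and $p(x) \in F_t$ because $p(x)$ has minimum level in this ball. Thus $\Pi_t(j) = p(x)$. In both cases,
\[
d(j, \Pi_t(j)) \le R/2 + R < 6lD. \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec: conclusion}

One choice of parent proves the reassignment theorem of \cite{GMS23} for all metrics, and the resulting factor has the optimal order $\Theta(l)$. In particular, lines and trees need no separate treatment: up to a constant, the line is already the worst case.

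Two questions remain. First, what is the best constant between $1/16$ and $6$? Second, our lower bound prescribes the facility sets and protects every client, while Theorem \ref{thm: facility-location} is free to choose the sets and need only control norms. Does fair facility location always have an $O(1)$-approximate refinement for the $L_p$ norms?

\begin{thebibliography}{99}

\bibitem{AR25} A.~Arutyunova and H.~R\"oglin. The price of hierarchical clustering. \emph{Algorithmica}, 87(10):1420--1452, 2025.

\bibitem{CKR05} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM Journal on Computing}, 34(2):358--372, 2005.

\bibitem{Cohen97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{Journal of Computer and System Sciences}, 55(3):441--453, 1997.

\bibitem{DL05} S.~Dasgupta and P.~M. Long. Performance guarantees for hierarchical clustering. \emph{Journal of Computer and System Sciences}, 70(4):555--569, 2005.

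\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences}, 69(3):485--497, 2004.

\bibitem{GM06} A.~Goel and A.~Meyerson. Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica}, 44(4):301--323, 2006.

\bibitem{GGKT08} D.~Golovin, A.~Gupta, A.~Kumar, and K.~Tangwongsan. All-norms and all-$L_p$-norms approximation algorithms. In \emph{FSTTCS}, 2008.

\bibitem{GMS23} S.~Gupta, J.~Moondra, and M.~Singh. Which $L_p$ norm is the fairest? Approximations for fair facility location across all ``$p$''. In \emph{ACM Conference on Economics and Computation}, 2023. Theorem numbers refer to the full version, arXiv:2211.14873.

\bibitem{GMS25} S.~Gupta, J.~Moondra, and M.~Singh. Provably small portfolios for multiobjective optimization with application to subsidized facility location. arXiv:2510.20555, 2025.

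\bibitem{LNRW10} G.~Lin, C.~Nagarajan, R.~Rajaraman, and D.~P. Williamson. A general approach for incremental approximation and hierarchical clustering. \emph{SIAM Journal on Computing}, 39(8):3633--3669, 2010.

\bibitem{LV92} J.-H. Lin and J.~S. Vitter. $\epsilon$-approximations with minimum packing constraint violation. In \emph{STOC}, 1992.

\bibitem{Plaxton06} C.~G. Plaxton. Approximation algorithms for hierarchical location problems. \emph{Journal of Computer and System Sciences}, 72(3):425--443, 2006.

\bibitem{STA97} D.~B. Shmoys, \'E.~Tardos, and K.~Aardal. Approximation algorithms for facility location problems. In \emph{STOC}, 1997.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem: rounding}}\label{app: rounding}

Take an optimal solution of (\ref{eqn: relaxation}), or of its version with budget $k$, and let $B_j = B(j, 4z_j/3)$. By Markov's inequality, $\sum_{f \in B_j} y_f \ge \sum_{f \in B_j} x_{fj} \ge 1/4$. Scan the balls by increasing radius, keeping each one that is disjoint from those already kept. Let $G$ consist of one cheapest point from each kept ball (any point, for clustering). By disjointness, $c(G) \le 4\sum_f c(f) y_f$ and $|G| \le 4\sum_f y_f$. Each $B_j$ meets a kept ball of no larger radius, so $d(j, G) \le 3 \cdot 4z_j/3 = 4z_j$. Both statements follow, since $g$ is monotone and homogeneous. \qed

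\section{Lower Bound for Line Metric}\label{app: lower-bound}

\begin{theorem}\label{thm: lower-bound}
For each $l \ge 16$, there are finite sets $\emptyset \ne F_1 \subseteq \ldots \subseteq F_l \subseteq X \subset \R$ with no $\alpha$-reassignment for any $\alpha \le l/16$.
\end{theorem}

The instance uses a chain of closely spaced points to lead a client away from a nearby facility. We place smaller chains between consecutive points of each chain, which lets the outer chain use wider spacing and fewer levels.

\textbf{Parameters.} Let $A = 2^N$ be the largest power of two with $4A \le l$, so that $l/16 < A/2$. For $k \in [N]$, set
\[
q_k = 1 - \frac{2^{k-1}}{A}, \qquad m_k = \frac{kA}{2^{k-1}}, \qquad L_N = 1, \qquad L_{k-1} = L_k + m_k.
\]
Then $q_k \ge 1/2$ and $q_k^{m_k} \le e^{-k} \le 2^{-k}$. The $m_k$ are integers and $\sum_{k \le N} k/2^{k-1} < 4$, so $L_0 \le 4A \le l$.

\textbf{Construction.} We create points, each with a level, and ordered pairs of points called \emph{$k$-gaps}. A gap may point left or right. Start with the points $0$ and $1$ at level $1$, and the single $N$-gap $(0, 1)$. For $k = N, \ldots, 1$ and each $k$-gap $(u, v)$, define
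\[
y_i = u + q_k^{\,i}(v - u) \qquad (0 \le i \le m_k),
\]
so that $y_0 = v$. For $i \in [m_k]$, add $y_i$ at level $L_k + i$ and declare $(y_{i-1}, y_i)$ a $(k-1)$-gap. No point is ever added between $y_{m_k}$ and $u$. Let $X$ be the set of all points and $F_t$ the set of those of level at most $t$. Both ends of every $k$-gap lie in $F_{L_k}$.

Whenever we consider a fixed $k$-gap $(u,v)$ with $k \ge 1$, we use affine coordinates in which $u = 0$ and $v = 1$, so that $y_i = q_k^{\,i}$.

\begin{claim}\label{claim: sparse}
For $0 \le i \le m_k$, the only points $f \in F_{L_k + i}$ with $0 < f < 1 + y_i/2$ are $y_0, \ldots, y_i$.
\end{claim}

\begin{proof}
For $f \le 1$ this holds by construction, and for $k = N$ there are no points beyond $1$. For $k < N$, the gap was created inside a $(k+1)$-gap. If it was the last one created there, it is followed by an empty interval of length $q_{k+1}/(1 - q_{k+1}) \ge 1$. Otherwise it is followed by the $k$-gap $(1, 1 + q_{k+1})$, and the first point of $F_{L_k + i}$ beyond $1$ is $1 + q_{k+1} y_i \ge 1 + y_i/2$.
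\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower-bound}]
Suppose that $\Pi_1, \ldots, \Pi_l$ is an $\alpha$-reassignment with $\alpha < A/2$. By (\ref{eqn: cost-bound}), $\Pi_s$ fixes every point of $F_s$, so it sends $j$ and $\Pi_s(j)$ to the same facility. By (\ref{eqn: assignment-condition}),
\begin{equation}\label{eqn: composition}
\Pi_t = \Pi_t \circ \Pi_s \qquad \text{for } t \le s.
\end{equation}
We prove by induction on $k$ that for every $k$-gap $(u, v)$ there is an $x \in X$ between $u$ and $v$, ends included, with
\[
|x - u| \le 2^{-k}|v - u| \qquad \text{and} \qquad \Pi_{L_k}(x) = v.
\]
For $k = 0$, take $x = v$. For $k \ge 1$, fix $0 \le i < m_k$ and apply the hypothesis to the $(k-1)$-gap $(y_i, y_{i+1})$. It gives $x \in [y_{i+1}, y_i] \subseteq [y_i/2, 1]$ with $\Pi_{L_{k-1}}(x) = y_{i+1}$ and
\[
|x - y_i| \le 2^{1-k}(1 - q_k)\, y_i = y_i/A.
\]
Let $f = \Pi_{L_k + i}(y_{i+1})$, which equals $\Pi_{L_k + i}(x)$ by (\ref{eqn: composition}). Since $y_i \in F_{L_k + i}$, the bound (\ref{eqn: cost-bound}) gives $|f - x| \le \alpha y_i/A < y_i/2$. By Claim \ref{claim: sparse}, $f \in \{y_0, \ldots, y_i\}$. Also $\Pi_{L_k}(y_{i+1}) = \Pi_{L_k}(f)$ by (\ref{eqn: composition}). Starting from $\Pi_{L_k}(y_0) = v$, we obtain in turn that $\Pi_{L_k}$ sends each of $y_1, \ldots, y_{m_k}$ to $v$. As $y_{m_k} \le 2^{-k}$, this point completes the induction.

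For $k = N$ we get $x \in [0, 1/A]$ with $\Pi_1(x) = 1$, although $0 \in F_1$. Then (\ref{eqn: cost-bound}) forces $\alpha \ge A - 1 \ge A/2$, a contradiction.
\end{proof}

\section{A Constant Factor for $k$-Clustering}\label{app: constant}

Each refinement in Theorem \ref{thm: clustering} is built for one norm $g$. If the guarantee for individual clients is not wanted, the cost-scaling and nesting argument of \cite{Plaxton06, LNRW10} applies and replaces $O(\log n)$ by a constant. We record the details for this objective.

Take the sets $F_1, \ldots, F_h$ from that proof. Keep index $1$, and after each kept index $i$ keep the first $i'$, if any, with $g(F_{i'}) < g(F_i)/4$. At the last kept index, assign clients to their nearest facilities. For consecutive kept indices $i < i'$, let $\Pi_i(j)$ be the point of $F_i$ nearest to $\Pi_{i'}(j)$, with ties broken in a fixed order. These assignments are nested, and
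\[
d(j, \Pi_i(j)) \le d(j, \Pi_{i'}(j)) + d(\Pi_{i'}(j), F_i) \le 2\, d(j, \Pi_{i'}(j)) + d(j, F_i).
\]
Downward induction gives $g(\Pi_i) \le 2g(F_i)$, because $2g(\Pi_{i'}) \le 4g(F_{i'}) \le g(F_i)$. At any other index, reuse the assignment of the preceding kept index. Then $g(\Pi_i) \le 8g(F_i)$ for all $i \in [h]$. With $8$ in place of $6h$, the two parts of Theorem \ref{thm: clustering} hold with ratios $(16, 32)$ and $(16, 64)$.

\end{document}
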